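\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Abelian periods of factors of Sturmian words: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Peltom\"aki proved that the minimum abelian period of a factor of a Sturmian word of slope $[0;a_1,a_2,\ldots]$ is
either a multiple $tq_k$, $1\le t\le a_{k+1}$, of the denominator of a convergent or the denominator of a
semiconvergent. We give a short and self-contained proof. To a fraction $p/q$ close to the slope we attach an additive
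integer weight on words, and we show that a factor without abelian period $q$ contains a word of weight at least
$2q-1$. The theorem follows by applying this to the two Farey neighbors of the slope.

\medskip\noindent
{\footnotesize\emph{Keywords}: Sturmian word, abelian period, continued fraction, Farey neighbors, balance}
\end{abstract}

\section{Introduction}
A word has period $m$ when it can be cut into equal blocks of length $m$, apart from an incomplete block at either end.
If the blocks need only agree up to the order of their letters, then $m$ is called an abelian period. This notion is
due to Constantinescu and Ilie \cite{CI}. For instance, $0\cdot10\cdot01\cdot01\cdot0$ has abelian period $2$, while its
least ordinary period is $5$.

Currie and Saari \cite{CS} determined the least ordinary periods of the factors of a Sturmian word in terms of the
continued fraction expansion of its slope. For the Fibonacci word they are the Fibonacci numbers. Fici et al.\
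\cite{Fetal} showed that the minimum abelian periods of the factors of the Fibonacci word are also the Fibonacci
numbers. For other slopes, multiples of the denominators of convergents can appear, and Peltom\"aki obtained the
following general result. Here $q_k$ is the denominator of the $k$th convergent of the slope.

\begin{theorem}[{\cite[Thm.~1.4]{P}}]\label{thm:main}
Let $\alpha=[0;a_1,a_2,\ldots]$ be irrational, and let $m$ be the minimum abelian period of a nonempty factor of a
Sturmian word of slope $\alpha$. Then $m=tq_k$ with $k\ge0$ and $1\le t\le a_{k+1}$, or $m=\ell q_k+q_{k-1}$ with
$k\ge1$ and $1\le\ell<a_{k+1}$.
\end{theorem}

The proof in \cite{P} is the only one we know of; see \cite[Sect.~7.3]{FP} for a survey of the topic. It bounds the
length of the factor from below by studying singular factors, their return times, and the letters around their
occurrences. It bounds the length from above by estimating exponents of abelian powers, which requires a description of
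the points $\{-i\alpha\}$ near $0$ on the circle. The indices $k=1,2,3$ then need further arguments.

The proof given here needs none of this. The only property of Sturmian words it uses is that a factor $u$ contains
$\alpha\abs{u}$ letters $1$, with an error less than $1$. The main simplification comes from comparing the integer
weights $\pm(q\abs{u}_1-p\abs{u})$ of factors, rather than only their lengths, and from doing so for one fraction $p/q$
on each side of $\alpha$. All $k\ge1$ are treated together.

Some ingredients have earlier sources. The plan of asking what it means for a factor to avoid the abelian period $q_k$
is Peltom\"aki's, and Lemma~\ref{lem:criterion} plays the role of his observation that such a factor contains the
singular factor in every phase modulo $q_k$ \cite[Sect.~4]{P}. That short heads and tails cause no obstruction was
used for convergents in \cite{Fetal,P}. The weight itself is classical. It is the remainder in Reveill\`es's theory of
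discrete lines \cite{R} and gives the labels of a Christoffel path \cite{BLRS}, and its range along a path is called
the thickness in \cite{RR}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:weights} contains two bounds on weights. In
Section~\ref{sec:idea} we explain the idea and derive the main inequality. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
All words are over $\{0,1\}$. We write $\abs{u}$ for the length of $u$ and $\abs{u}_a$ for the number of letters $a$ in
$u$. Throughout, $\alpha=[0;a_1,a_2,\ldots]$ is a fixed irrational number in $(0,1)$.

\subsection{Continued Fractions}
The convergents $p_k/q_k$ of $\alpha$ are given by $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(0,1)$, and
$(p_{k+1},q_{k+1})=a_{k+1}(p_k,q_k)+(p_{k-1},q_{k-1})$. For $k\ge0$ they belong to $[0,1]$, lie alternately below and
above $\alpha$, and satisfy $\abs{p_kq_{k-1}-p_{k-1}q_k}=1$; see \cite[Ch.~X]{HW}.

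For $k\ge1$ and $0\le\ell<a_{k+1}$, put
\begin{equation}\label{eq:pair}
  (p,q)=(p_k,q_k),\qquad (p',q')=(\ell p_k+p_{k-1},\ \ell q_k+q_{k-1}).
\end{equation}
We use the following three facts.
\begin{enumerate}
\item[(F1)] We have $\abs{p'q-pq'}=1$. In particular, both fractions are reduced and $\gcd(q,q')=1$.
\item[(F2)] The fraction $p/q$ lies on one side of $\alpha$, while $p'/q'$ and $(p+p')/(q+q')$ lie on the other.
  Indeed, the last two lie in the closed interval with endpoints $p_{k-1}/q_{k-1}$ and $p_{k+1}/q_{k+1}$.
\item[(F3)] A fraction $r/n$ strictly between $p/q$ and $p'/q'$ has $n\ge q+q'$. Indeed, (F1) gives
  $n=q'\abs{qr-pn}+q\abs{p'n-q'r}$.
\end{enumerate}

\subsection{Sturmian Words}
The $n$th letter of a \emph{Sturmian word of slope $\alpha$} is
$\lfloor\rho+(n+1)\alpha\rfloor-\lfloor\rho+n\alpha\rfloor$ for a fixed real $\rho$, or the same expression with
ceilings throughout. Equivalently, the word codes an orbit of the rotation by $\alpha$; see \cite[Ch.~2]{L}. The factors
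of such words are called \emph{factors of slope $\alpha$}. By telescoping, each such factor $u$ satisfies
\begin{equation}\label{eq:balance}
  \bigl|\,\abs{u}_1-\alpha\abs{u}\,\bigr|<1.
\end{equation}
Exchanging the letters $0$ and $1$ replaces the slope $\alpha$ by $1-\alpha$.

\subsection{Abelian Periods}
The \emph{Parikh vector} of $u$ is $(\abs{u}_0,\abs{u}_1)$. An \emph{abelian decomposition of period $m$} of a word $w$
is a factorization
\begin{equation}\label{eq:decomposition}
  w=x\,b_1\dotsm b_e\,y,\qquad e\ge1,
\end{equation}
in which the \emph{blocks} $b_i$ have length $m$ and a common Parikh vector, and the \emph{head} $x$ and the
\emph{tail} $y$ are shorter than $m$ and have Parikh vectors componentwise at most that of the blocks. If such a
decomposition exists, then $m$ is an \emph{abelian period} of $w$. In that case $m\le\abs{w}\le(e+2)m-2$.

\section{Lemmas on Weights}\label{sec:weights}
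\begin{definition}
Let $p/q$ be a fraction, and let $\sigma=\pm1$ be the sign of $q\alpha-p$. The \emph{weight} of a word $u$ with respect
to $p/q$ is the integer
\[
  D(u)=\sigma\,(q\abs{u}_1-p\abs{u}).
\]
A reduced fraction $p/q$ is \emph{$m$-close} if $0<p<q<m$ and no fraction with denominator at most $m$ lies strictly
between $p/q$ and $\alpha$.
\end{definition}

The weight depends only on the Parikh vector, and $D(uv)=D(u)+D(v)$. It is unchanged if we exchange the letters and
replace $\alpha$ and $p$ by $1-\alpha$ and $q-p$. So in proofs about a single fraction we may assume that $p/q<\alpha$.

Put $\delta=\abs{q\alpha-p}$. Then $D(u)-\delta\abs{u}=\sigma q(\abs{u}_1-\alpha\abs{u})$, so by \eqref{eq:balance}
every factor $u$ of slope $\alpha$ satisfies
\begin{equation}\label{eq:bounds}
  1-q\le D(u)<q+\delta\abs{u}.
\end{equation}
For short factors there is a better upper bound.

\begin{lemma}\label{lem:short}
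Let $p/q$ be $m$-close, and let $u$ be a factor of slope $\alpha$. If $\abs{u}\le m$, then $D(u)\le q$. If
$\abs{u}<q$, then $D(u)\le q-1$.
\end{lemma}
\begin{proof}
Assume that $p/q<\alpha$. If $D(u)>q$, then $p/q<(\abs{u}_1-1)/\abs{u}<\alpha$ by \eqref{eq:balance}, so $\abs{u}>m$.
If $D(u)=q$, then $u$ is nonempty and $q$ divides $p\abs{u}$, so $\abs{u}\ge q$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $p/q$ be $m$-close, let $xvy$ be a factor of slope $\alpha$, and let $u$ be a factor of $xvy$.
\begin{enumerate}
\item[(i)] If $\abs{x},\abs{y}\le m$, then $D(u)\le D(v)+2q$.
\item[(ii)] If $\abs{x},\abs{y}<q$, then $D(u)\le D(v)+2q-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=q$ in case (i) and $C=q-1$ in case (ii). By Lemma~\ref{lem:short}, the factors of $x$ and $y$ have weight at
most $C$. By \eqref{eq:bounds}, all factors of $xvy$ have weight at least $-C$.

A prefix of $xvy$ arises from $xv$ by deleting a suffix or by appending a prefix of $y$, so its weight is at most
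$D(xv)+C$. It also arises from $x$ by deleting a suffix or by appending a factor, so its weight is at least $D(x)-C$.
As $D(u)$ is the difference of the weights of two prefixes, $D(u)\le D(v)+2C$.
\end{proof}

\section{Idea of the Proof and the Main Inequality}\label{sec:idea}
Suppose that $w$ has an abelian period $m$ not listed in Theorem~\ref{thm:main}. We take the fractions $p/q$ and
$p'/q'$ nearest to $\alpha$ on either side with denominators at most $m$, and we show that $q$ or $q'$ is an abelian
period of $w$. If neither is, then $w$ contains a factor of large weight for each of the two fractions. This forces both
weights of a block of length $m$ to be nonnegative. But the two weights of a word are the coefficients in an expression
of its length as a combination of $q'$ and $q$, and $m<q+q'$. Hence $m$ is a multiple of $q$ or of $q'$, and only one
possibility remains to be excluded.

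The link between weights and abelian periods is the following.

\begin{lemma}\label{lem:criterion}
Let $p/q$ be $m$-close, and let $w$ be a factor of slope $\alpha$ with $\abs{w}\ge m$. If every factor of $w$ has
weight at most $2q-2$, then $q$ is an abelian period of $w$.
\end{lemma}
\begin{proof}
Assume that $p/q<\alpha$. A factor $u$ with $\abs{u}<q$ has $\abs{D(u)}<q$ by \eqref{eq:bounds} and
Lemma~\ref{lem:short}. Hence
\[
  q\abs{u}_1=p\abs{u}+D(u)<q(p+1),\qquad q\abs{u}_0=(q-p)\abs{u}-D(u)<q(q-p+1).
\]
So $\abs{u}_1\le p$ and $\abs{u}_0\le q-p$. Thus every factor shorter than $q$ is an admissible head or tail for blocks
with Parikh vector $(q-p,p)$.

For $0\le i\le\abs{w}$, let $f(i)$ be the weight of the prefix of $w$ of length $i$. By the hypothesis and
\eqref{eq:bounds}, any two values of $f$ differ by at most $2q-2$. So there is an integer $c$ with $\abs{f(i)-c}<q$ for
all $i$. Since $f(i)\equiv-pi\pmod q$ and $\gcd(p,q)=1$, the positions $i$ with $f(i)\equiv c\pmod q$ form a residue
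class modulo $q$, and at all of them $f(i)=c$. Cut $w$ at these positions. The first and last pieces are shorter than
$q$. The other pieces have length $q$ and weight $0$, hence Parikh vector $(q-p,p)$. If $\abs{w}\ge2q-1$, then there is
at least one block, and we have an abelian decomposition.

If $\abs{w}\le2q-2$, then any factor of $w$ of length $q$ with $p$ letters $1$ can serve as the only block. To find
one, write the prefix of $w$ of length $q+1\le m$ as $aza'$ with letters $a$ and $a'$. By \eqref{eq:bounds} and
Lemma~\ref{lem:short}, each of $az$ and $za'$ has $p$ or $p+1$ letters $1$. If both had $p+1$, then $\abs{z}_1\le p$
would give $a'=1$, and $D(aza')=q+(q-p)>q$ would contradict Lemma~\ref{lem:short}.
\end{proof}

\begin{example}
Take the factor $01001010$ of the Fibonacci word, whose slope is about $0.38$, and $p/q=1/2$. Then
$D(u)=\abs{u}_0-\abs{u}_1$, and the prefixes have weights $0,1,0,1,2,1,2,1,2$. Cutting wherever the weight is $c=1$
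gives the decomposition $0\cdot10\cdot01\cdot01\cdot0$ from the introduction.
\end{example}

Lemma~\ref{lem:criterion} and Lemma~\ref{lem:ends}~(i), with $v=b_1\dotsm b_e$, give the main inequality.

\begin{proposition}\label{prp:inequality}
Let $p/q$ be $m$-close, and let $w$ be a factor of slope $\alpha$ with an abelian decomposition
\eqref{eq:decomposition} of period $m$. If $q$ is not an abelian period of $w$, then $w$ has a factor $u$ with
\[
  2q-1\le D(u)\le eD(b_1)+2q.
\]
In particular, $D(b_1)\ge0$ if $e\ge2$. \qed
\end{proposition}

\section{Proof of the Main Result}\label{sec:proof}
\begin{proposition}\label{prp:reduction}
Let $q$ and $q'$ be as in \eqref{eq:pair}. Suppose that $\max\{q,q'\}<m<q+q'$ and that $q$ does not divide $m$. Then
every factor of slope $\alpha$ with abelian period $m$ has abelian period $q$ or $q'$.
\end{proposition}
\begin{proof}
The inequalities on $m$ imply that $q,q'\ge2$, so $q\ne q'$ by (F1). Moreover $q\ge3$, for if $q=2$, then $q'$ is odd
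and $m=q'+1$ is divisible by $q$. By (F1)--(F3), both $p/q$ and $p'/q'$ are $m$-close. Let $D$ and $D'$ be their
weights, and put $\delta=\abs{q\alpha-p}$ and $\delta'=\abs{q'\alpha-p'}$. By (F1) and (F2), for every word $z$,
\begin{equation}\label{eq:length}
  \abs{z}=q'D(z)+qD'(z),\qquad\text{and}\qquad 1=q'\delta+q\delta'.
\end{equation}

Let $w=xvy$ with $v=b_1\dotsm b_e$ be an abelian decomposition of period $m$ of a factor of slope $\alpha$. Suppose
that neither $q$ nor $q'$ is an abelian period of $w$. By Lemma~\ref{lem:criterion}, $w$ has factors $u$ and $u'$ with
\[
  D(u)\ge2q-1,\qquad D'(u')\ge2q'-1.
\]
We choose $u$ as short as possible.

\medskip\noindent
\emph{Step 1: $e\ge2$.} It suffices to show that $\abs{w}\ge3(q+q')-4$, because this number is at least $3m-1$.

If $q'>q$, then we use the upper bound in \eqref{eq:bounds}. It gives $\delta\abs{w}>q-1$ and $\delta'\abs{w}>q'-1$, so
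by \eqref{eq:length},
\[
  \abs{w}>q'(q-1)+q(q'-1)=3(q+q')-8+2(q-2)(q'-2)\ge3(q+q')-4.
\]

If $q'<q$, then we use the lower bound in \eqref{eq:bounds} for the fraction $(p+p')/(q+q')$, whose weight is $D'-D$ by
(F2). It gives
\begin{equation}\label{eq:positive}
  D'(u)\ge D(u)+1-(q+q')\ge q-q'\ge1,
\end{equation}
so by \eqref{eq:length},
\begin{equation}\label{eq:long}
  \abs{w}\ge\abs{u}\ge q'(2q-1)+q=3(q+q')-4+2(q-2)(q'-1)\ge3(q+q')-4.
\end{equation}

\medskip\noindent
\emph{Step 2: $D'(v)=0$ and $q'<q$.} By Step 1 and Proposition~\ref{prp:inequality}, the integers $D(b_1)$ and
$D'(b_1)$ are nonnegative. Since
\[
  m=q'D(b_1)+qD'(b_1)<q+q',
\]
one of them is $0$. As $q$ does not divide $m$, it is $D'(b_1)$. Thus $D'(v)=0$, and $m$ is a multiple of $q'$ larger
than $q'$. So $2q'\le m<q+q'$, that is, $q'<q$.

\medskip\noindent
\emph{Step 3: a contradiction.} Since $q'<q$, both \eqref{eq:positive} and \eqref{eq:long} hold. In particular
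$\abs{u}>2q$, so we may write $u=z_1zz_2$ with $\abs{z_1}=\abs{z_2}=q$. For $i=1,2$, the weight $D(z_i)$ is a multiple
of $q$, and it is positive because $u$ is shortest. So $D(z_i)\ge q$, and \eqref{eq:length} yields $D'(z_i)\le1-q'$.
With \eqref{eq:positive}, we obtain
\[
  D'(z)=D'(u)-D'(z_1)-D'(z_2)\ge2q'-1.
\]
On the other hand, $z$ occurs in $w$ with at least $q$ letters on either side, and $\abs{x},\abs{y}<q+q'$. Hence $z$ is
a factor of $x'vy'$, where $x'$ is a suffix of $x$, $y'$ is a prefix of $y$, and $\abs{x'},\abs{y'}<q'$.
Lemma~\ref{lem:ends}~(ii) for $p'/q'$ gives $D'(z)\le D'(v)+2q'-2=2q'-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k\ge0$ with $q_k\le m<q_{k+1}$. If $m=tq_k$ for an integer $t$, then $1\le t\le a_{k+1}$ because
$q_{k+1}\le(a_{k+1}+1)q_k$, and we are done.

Suppose that $q_k$ does not divide $m$. Then $k\ge1$ and $q_{k-1}\le q_k<m$. The integer
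$\ell=\lfloor(m-q_{k-1})/q_k\rfloor$ satisfies $0\le\ell<a_{k+1}$, and the numbers $q=q_k$ and $q'=\ell q_k+q_{k-1}$
satisfy $q'\le m<q+q'$. If $q'<m$, then Proposition~\ref{prp:reduction} gives an abelian period smaller than $m$, which
is impossible. Therefore $m=\ell q_k+q_{k-1}$, and $\ell\ge1$ because $m>q_{k-1}$.
\end{proof}

\begin{remark}
We have used the formal definition of abelian period from \cite{Fetal,P}. The introduction of \cite{P} asks only that
$w$ be a factor of a product of words of length $m$ with a common Parikh vector. The proof covers this version too. An
abelian period in our sense is one in the wider sense, as we can complete the head and the tail to blocks. The least
period $m$ in the wider sense is at most $\abs{w}$, so it gives a factorization \eqref{eq:decomposition} with $e\ge0$.
Up to the end of Step 1, which proves $e\ge2$, we used $e\ge1$ only through the inequality $\abs{w}\ge m$.
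\end{remark}

\end{document}
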